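\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mP}{\mathcal P}
\newcommand{\mM}{\mathcal M}
\newcommand{\mV}{\mathcal V}
\newcommand{\mH}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\nome}{\mathfrak p}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE $R$-matrix spin Calogero-Inozemtsev and Calogero-Moser\\[2mm]
systems are isospectral to the spinless ones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
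\end{center}

\begin{abstract}
We study the quantum elliptic Calogero-Inozemtsev and Calogero-Moser systems in which each of the
$n$ particles carries a spin in $\mC^N$. The spins interact through the Baxter-Belavin $R$-matrix and an
elliptic $K$-matrix. We prove that for all $n$, all $N$ and every elliptic modulus such a system has the
same spectrum, multiplicities included, as the spinless system with the Planck constant $\hbar/N$.
The only corrections are an explicit additive constant and, for even $N$, an explicit shift of the
boundary couplings. For the Hermitian XYZ system with five constants this is a unitary equivalence.
The reason is that the eigenvalues of the $R$-matrix Dunkl operators solve the same Hamilton-Jacobi
equation as the eigenvalues of the scalar ones.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\paragraph{Calogero-Inozemtsev model.}
The quantum Calogero-Inozemtsev model \cite{In} is given by the Schr\"odinger operator
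\begin{equation}\label{S}
S(\hbar,g,\nu)=-\frac{\hbar^2}{2}\sum_{i=1}^n\p_{q_i}^2
+g(g-\hbar)\sum_{i<j}\sum_\pm\wp(q_i\pm q_j)
+\frac12\sum_{i=1}^n\sum_{a=0}^3\nu_a(\nu_a-\hbar)\wp(q_i+\omega_a).
\end{equation}
The periods are $1$ and $\tau$. The half-periods $\omega_a$ and the other elliptic notation are
described in the Appendix. Deleting the terms with $q_i+q_j$ and with $\nu_a$ gives the elliptic
Calogero-Moser model. We call these two cases types BC and A. Formulas are written for type BC,
and the same deletion gives their type A versions.

\paragraph{Spins and $R$-matrices.}
Levin, Olshanetsky and Zotov \cite{LOZ14} replaced the Kronecker functions in the Calogero-Moser Lax
pair by ${\rm GL}_N$ Baxter-Belavin $R$-matrices. The $M$-operator then acquires an extra term
$\mH_N(q)$ acting on $(\mC^N)^{\otimes n}$. Matushko, Mostovskii and Zotov \cite{MMZ} found the
${\rm BC}_n$ version of this construction. For $N=2$ their extra term is the XYZ interaction
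\begin{equation}\label{XYZ}
\mH_2(q)=\frac g2\sum_{i<j}\sum_\pm\sum_{a=0}^3 f_a'(q_i\pm q_j)\,\sigma^{(i)}_{4-a}\sigma^{(j)}_{4-a}
+\frac12\sum_{i=1}^n\sum_{a=0}^3\nu_a f_a'(q_i+\omega_a)\,\sigma^{(i)}_{4-a},
\end{equation}
with the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, with $\sigma_4=1$, and with the functions (\ref{fa}).
At a classical equilibrium $\mH_N$ defines a long-range spin chain \cite{SZ,MMZ}. We keep the particles
dynamical and consider the full quantum Hamiltonian
\begin{gather}
H_N(\hbar,g,\nu)=-\frac{\hbar^2}{2}\sum_{i=1}^n\p_{q_i}^2+U(q|\nu)+\hbar\,\mH_N(q),\label{HN}\\
U(q|\nu)=g^2\sum_{i<j}\sum_\pm\wp(q_i\pm q_j)+\frac12\sum_{i=1}^n\sum_{a=0}^3\nu_a^2\wp(q_i+\omega_a).\notag
\end{gather}
In type A this operator appeared in \cite{GZ}. Chalykh and Matushko \cite{CM} proved its integrability
by means of $R$-matrix Dunkl operators, and announced an extension to type BC. Matrix solutions of the
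${\rm BC}_n$ relations and the related classical models are studied further in \cite{MMZ2,DZ}.
We know of no earlier determination of the spectrum of (\ref{HN}) for general $n$ in the elliptic case.

\paragraph{Purpose of the paper.}
We show that the whole effect of the spins on the spectrum is to divide the Planck constant by $N$.
Put $h=\hbar/N$. Let $\bar\nu$ be the dual constants (\ref{dual}), and define
\begin{equation}\label{nustar}
\nu^*=\bar\nu,\quad \nu'=\nu\quad(N\text{ odd}),\qquad
\nu^*=\nu,\quad \nu'=\nu+\tfrac h2(-1,1,1,1)\quad(N\text{ even}).
\end{equation}
Put $C=n(n-1)g+n\nu_0^*$ in type BC and $C=n(n-1)g/2$ in type A. Finally, let $\eta=\eta(\tau)$ be the
constant $E_2(x)-\wp(x)$.

\begin{theorem}\label{main}
Let $n,N\ge1$, ${\rm Im}\,\tau>0$, $\hbar,g,\nu_0,\nu_1>0$ and $\nu_2,\nu_3\in\mC$. Impose the boundary
conditions of Section \ref{bc}. In both types BC and A the operators
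\begin{equation}\label{pair}
H_N(\hbar,g,\nu)+hC\eta\qquad\text{and}\qquad S(h,g,\nu')
\end{equation}
have compact resolvents, and they have the same eigenvalues with the same algebraic multiplicities.
\end{theorem}

Thus a system of $N^n$ coupled equations has the spectrum of one scalar equation. In type A with
$n=N=2$ the system splits into Heun equations, and the statement reduces to the hidden symmetry of
their spectra \cite{Ru}. For the trigonometric spin model compare \cite{Ug}.

The proof uses Dunkl operators depending on auxiliary parameters $\lambda\in\mC^n$ \cite{BFV,CM}.
They are built from $R$- and $K$-matrices in Sections \ref{sec2} and \ref{sec3}. In Section \ref{sec4}
we show that their eigenvalues, as functions of $\lambda$ and $\tau$, satisfy the Hamilton-Jacobi equation
of the non-autonomous classical model. This equation and its initial condition at $\tau=\imath\infty$ involve
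$N$ only through $h$ and $\nu^*$. Section \ref{sec5} passes to $\lambda=0$, and then from power series to operators.
Section \ref{sec6} contains consequences and treats the higher integrals.

Two earlier observations stand behind this argument. The $R$-matrix valued Lax pairs of different sizes
lead to the same Painlev\'e VI equation \cite{LOZ15}; see \cite{Ta} for the scalar many-body version.
Also, the classical action of Painlev\'e VI is related to the accessory parameter of the Heun equation \cite{LLNZ}.

\section{$R$-matrices, $K$-matrices and the spin Hamiltonian}\label{sec2}

In this Section we write $R$- and $K$-matrices for all $N$ by a single formula and prove the identities we need.

\subsection{Definitions}
Let $\Sigma=\{\pm e_i\pm e_j,\pm e_i\}$ in type BC and $\Sigma=\{e_i-e_j\}$ in type A, where $i\ne j$.
The positive roots are $e_i\pm e_j$ with $i<j$, and $e_i$. Let $W$ be the Weyl group. We write
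$x_\alpha=(\alpha,x)$ and $d=d_\alpha=2/(\alpha,\alpha)\in\{1,2\}$, so that $s_\alpha x=x-dx_\alpha\alpha$.
Put $\e(x)=e^{2\pi\imath x}$ and $\Lambda=\mZ+\tau\mZ$.

The space $\mV=(\mC^N)^{\otimes n}$ has a basis $u_k$, $k\in\mZ^n/N\mZ^n$. Put $P_wu_k=u_{wk}$ and
$P_\alpha=P_{s_\alpha}$. On $\mV$-valued functions of $q$ the symbol $w$ acts on the argument only,
and $\hat w=P_ww$. For $\lambda\in\mC^n$ and $\gamma=a+b\tau\in\Lambda^n$ define
\begin{equation}\label{T}
T_\gamma u_k=\e\Big(\frac{(b,\lambda)-(a,k+b/2)}{N}\Big)u_{k+b}.
\end{equation}
Then $T_\gamma T_{\gamma'}=\e(\langle\gamma,\gamma'\rangle/2N)T_{\gamma+\gamma'}$, where
$\langle\gamma,\gamma'\rangle=(a',b)-(a,b')$. These matrices span ${\rm End}\,\mV$. The matrix $T_\gamma$ is scalar
for $\gamma\in N\Lambda^n$ and traceless otherwise.

If $d_\alpha=1$, put $c_\alpha(\omega)=g$ for all $\omega\in\Lambda$. If $d_\alpha=2$, put
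$c_\alpha(\omega)=\nu_0,\nu_1,-\nu_2,\nu_3$ for $\omega\equiv0,1,1+\tau,\tau$ modulo $2\Lambda$, respectively.
Define
\begin{equation}\label{Phi}
\Phi_\alpha(q)=\frac1N\sum_{\omega\in\Lambda/Nd\Lambda}c_\alpha(\omega)\,
\phi\Big(d\lambda_\alpha,\frac{dq_\alpha+\omega}{Nd}\Big)T_{\omega\alpha}.
\end{equation}
By the quasi-periodicity of $\phi$, each summand depends only on the class of $\omega$. We have
$\Phi_{-\alpha}=-\Phi_\alpha$. The poles in $q$ are simple and lie on the mirrors $dq_\alpha+\omega=0$, $\omega\in\Lambda$.
On such a mirror $s_\alpha q=q+\omega\alpha$, and the residue in $q_\alpha$ is $c_\alpha(\omega)T_{\omega\alpha}$.

Here is the relation to the usual notation. For $\alpha=e_i-e_j$ formula (\ref{Phi}) is $gR_{ij}^{q_\alpha}(\lambda_\alpha)$,
where $R$ is the Baxter-Belavin matrix. The symmetry $R^z(x)=R^x(z)P$ (see \cite{CM}) gives
$\Phi_\alpha P_\alpha=gR_{ij}^{\lambda_\alpha}(q_\alpha)$. For $N=2$ and $\alpha=e_i$, formulas (\ref{grouped}) and
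(\ref{vv}) below give the $K$-matrix of \cite{MMZ}:
\[
\Phi_{e_i}=\sum_{a=0}^3\nu_a\,\e\big((q_i+\lambda_i+\omega_a)\p_\tau\omega_a\big)\,
\phi(q_i+\omega_a,\lambda_i+\omega_a)\,\sigma^{(i)}_{4-a}.
\]

\subsection{Identities}
The basic property is the quasi-periodicity
\begin{equation}\label{qp}
T_\gamma\Phi_\alpha(q+\gamma)=\Phi_\alpha(q)T_{s_\alpha\gamma},\qquad\gamma\in\Lambda^n.
\end{equation}
To prove it, replace $\omega$ by $\omega-d\gamma_\alpha$ in the sum on the left. This does not change $c_\alpha(\omega)$.
Then use $T_\gamma T_{\omega\alpha+s_\alpha\gamma-\gamma}=T_{\omega\alpha}T_{s_\alpha\gamma}$, which follows from
$\langle\gamma,s_\alpha\gamma\rangle=0$ and $\langle\omega\alpha,s_\alpha\gamma\rangle=\langle\gamma,\omega\alpha\rangle$.

\begin{proposition}\label{ident}
{\rm(a)} The unitarity relation holds:
\[
\Phi_\alpha(q)\Phi_\alpha(s_\alpha q)=
\begin{cases}
g^2\big(\wp(\lambda_\alpha)-\wp(q_\alpha)\big),&d=1,\\
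\sum_a\big((\nu_a^*)^2\wp(\lambda_\alpha+\omega_a)-\nu_a^2\wp(q_\alpha+\omega_a)\big),&d=2.
\end{cases}
\]
{\rm(b)} Let $B$ be the scalar product or any skew-symmetric bilinear form. For $w\neq1$,
\begin{equation}\label{aybe}
\sum_{\alpha,\beta>0:\ s_\alpha s_\beta=w}B(\alpha,\beta)\,\Phi_\alpha(q)\Phi_\beta(s_\alpha q)=0.
\end{equation}
\end{proposition}

Part (b) is a form of the associative Yang-Baxter relations, which have three terms for $w$ of order three and
four terms for $w$ of order four \cite{MMZ}. We prove it by the residue method used for scalar Dunkl operators in \cite{EM}.

\begin{proof}
(a) Denote the left side by $G(q)$. By (\ref{qp}), $T_\gamma G(q+\gamma)=G(q)T_\gamma$. Take $q^0$ on the mirror
$dq_\alpha+\omega=0$ and put $A(x)=\Phi_\alpha(q^0+x\alpha)T_{\omega\alpha}^{-1}$. Then (\ref{qp}) gives
$G(q^0+x\alpha)=A(x)A(-x)$. The residue of $A$ is scalar, so this product has no simple pole.
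Hence both sides of (a) have the same principal parts. Their difference is entire and $2N\Lambda^n$-periodic,
so it is constant. It commutes with all $T_\gamma$, so it is scalar. It remains to compare normalized traces.

Put $x_\omega=(dq_\alpha+\omega)/Nd$. We use representatives $\omega$ in the first factor of $G$ and $-\omega$ in the second.
For $d=1$ the normalized trace is
$g^2N^{-2}\sum_\omega\phi(\lambda_\alpha,x_\omega)\phi(\lambda_\alpha,-x_\omega)$, and (\ref{phiphi}) gives the claim.

For $d=2$ label the half-periods by $\epsilon\in\{0,1\}^2$ as in the Appendix. For $\omega=j+l\tau$,
\[
T_{(\omega+2N\omega_\epsilon)\alpha}=(-1)^{\epsilon_1l+\epsilon_2j+N\epsilon_1\epsilon_2}\,\e(\epsilon_2\lambda_\alpha)\,T_{\omega\alpha}.
\]
Grouping the terms of (\ref{Phi}) in fours, we get
\begin{equation}\label{grouped}
\Phi_\alpha=\frac1N\sum_{\omega\in\Lambda/N\Lambda}v(\lambda_\alpha,x_\omega|\nu^\omega)T_{\omega\alpha},\qquad
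\nu^\omega_\epsilon=
\begin{cases}(-1)^{jl}\nu_{\epsilon+(j,l)},&N\text{ odd},\\
(-1)^{jl+\epsilon_1l+\epsilon_2j}\nu_{(j,l)},&N\text{ even},\end{cases}
\end{equation}
with indices taken modulo $2$. The normalized trace is
$N^{-2}\sum_\omega v(\lambda_\alpha,x_\omega|\nu^\omega)v(\lambda_\alpha,-x_\omega|\nu^\omega)$.
For odd $N$ the dual constants of $\nu^\omega$ are $\pm\bar\nu_\epsilon$. For even $N$ the only nonzero one is
$\pm2\nu_{(j,l)}$, in position $(j,l)$. Now (\ref{vv}) and (\ref{phiphi}) give the claim.

(b) Denote the sum by $G_w(q)$. Its terms do not change when a root changes sign. It can have a pole on a mirror
$d_\alpha q_\alpha+\omega=0$ only if $w=s_\alpha s_\beta$ for some $\beta$. The singular terms are then those of the
pairs $(\alpha,\beta)$ and $(\beta,s_\beta\alpha)$. Since $B(\beta,s_\beta\alpha)=-B(\alpha,\beta)$, the residue equals
\[
B(\alpha,\beta)c_\alpha(\omega)\big(T_{\omega\alpha}\Phi_\beta(q+\omega\alpha)-\Phi_\beta(q)T_{\omega s_\beta\alpha}\big),
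\]
which is zero by (\ref{qp}). So $G_w$ is entire. For $a,b\in2N\mZ^n$, (\ref{qp}) gives
\[
G_w(q+a+b\tau)=\e\big((b,w\lambda-\lambda)/N\big)G_w(q).
\]
For generic $\lambda$ no Fourier mode in $q$ has these multipliers. Hence $G_w=0$.
\end{proof}

\subsection{Fourier expansion}
For $k\in\mZ^n$ put $|k\rangle=\e((k,q)/N)u_k$, so that $\hat w|k\rangle=|wk\rangle$. For $r,l\in\mZ$ put
\[
\hat c_\alpha(r,l)=
\begin{cases}g,&d=1,\\ \nu_0+(-1)^r\nu_1,&d=2,\ l\text{ even},\\ \nu_3-(-1)^r\nu_2,&d=2,\ l\text{ odd},\end{cases}
\]
and put $\hat c_\alpha(r,l)=0$ for $r\notin\mZ$. Let $q$ be real and $0<d\,{\rm Im}\,\lambda_\alpha<{\rm Im}\,\tau$.
Substituting (\ref{series}) into (\ref{Phi}) gives
\begin{equation}\label{ML}
\Phi_\alpha u_k=-\frac{2\pi\imath}{N}\sum_{l\in\mZ}\ \sum_{j\bmod Nd}c_\alpha(j+l\tau)\,
\frac{\e\big(l\lambda_\alpha/N-j(dk_\alpha+l)/Nd\big)}{1-\e\big((dq_\alpha+j+l\tau)/Nd\big)}\,u_{k+l\alpha}.
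\end{equation}
Expanding the denominators and summing over $j$, we obtain
\begin{equation}\label{Four}
\Phi_\alpha s_\alpha|k\rangle=-2\pi\imath\Big(\sum_{m,l\ge0}-\sum_{m,l<0}\Big)
\hat c_\alpha\Big(\frac{m-l-dk_\alpha}{N},l\Big)\,
\e\Big(\frac{l\lambda_\alpha}{N}+\frac{ml\tau}{Nd}\Big)|s_\alpha k+m\alpha\rangle.
\end{equation}
The terms with $l=0$ stand for the rational function of $\e(q_\alpha/N)$ of which they are the expansion.

The $(m,l)$ term of $\Phi_\alpha$ depends on $q$ through the factor $\e(mq_\alpha/N)$. Writing a prime for $\p/\p q_\alpha$,
we get the heat equation
\begin{equation}\label{heat}
2\pi\imath\,\p_\tau\Phi_\alpha=\frac Nd\,\p_{\lambda_\alpha}\Phi_\alpha'.
\end{equation}
Only the terms with $m=0$ are singular at $\lambda_\alpha=0$. They form a geometric series with periodic coefficients,
and its residue is the average of these coefficients. Therefore
\begin{equation}\label{pole}
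\Phi_\alpha s_\alpha=\frac{c^*_\alpha}{\lambda_\alpha}\,\hat s_\alpha+O(1),\qquad
c_\alpha^*=g\ \ (d=1),\qquad c_\alpha^*=\nu_0^*\ \ (d=2).
\end{equation}
In particular, $\Phi_\alpha'$ is holomorphic at $\lambda=0$.

\subsection{The Hamiltonian and the boundary conditions}\label{bc}
The spin interaction in (\ref{HN}) is defined by
\begin{equation}\label{mH}
\mH_N(q)=\sum_{\alpha>0}d_\alpha^{-1}\,\Phi_\alpha'(q)\big|_{\lambda=0}\,P_\alpha .
\end{equation}
For $N=2$ this is (\ref{XYZ}). For $N=1$ the derivative $\Phi'_\alpha|_{\lambda=0}$ equals $-gE_2(q_\alpha)$ or
$-\sum_a\nu_aE_2(q_\alpha+\omega_a)$. Hence
\begin{equation}\label{N1}
H_1(\hbar,g,\nu)+\hbar C\eta=S(\hbar,g,\nu).
\end{equation}

The Hilbert space consists of the functions $\Psi:\mR^n\to\mV$ that are square integrable on the unit cube and satisfy
\[
T_a\Psi(q+a)=\Psi(q)\quad(a\in\mZ^n),\qquad\hat w\Psi=\Psi\quad(w\in W).
\]
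In type BC this is simply the space of all square integrable $\mV$-valued functions on the simplex $1/2>q_1>\dots>q_n>0$.
Let $\mP$ be the span of the vectors $|k\rangle$, let $\mP^W$ be its $\hat W$-invariant part, and put
\[
\delta(q)=\prod_{i<j}\prod_\pm|\sin\pi(q_i\pm q_j)|^{g/\hbar}\prod_i|\sin\pi q_i|^{\nu_0/\hbar}|\cos\pi q_i|^{\nu_1/\hbar}.
\]
Assume $g>0$, $\nu_0,\nu_1>-\hbar/2$ and $\nu_0+\nu_1>0$. We define $H_N$ as the closure of (\ref{HN}) from the dense
subspace $\delta\mP^W$. The operator $S$ is defined in the same way with $N=1$, using its own Planck constant and couplings.
Both operators in (\ref{pair}) satisfy these assumptions.

\section{Dunkl operators}\label{sec3}

\subsection{Commutativity and the heat equation}
Following \cite{BFV,CM}, define for $\xi\in\mC^n$
\begin{equation}\label{y}
y_\xi=\hbar\p_\xi-\sum_{\alpha>0}(\alpha,\xi)\,\Phi_\alpha s_\alpha,\qquad y_i=y_{e_i}.
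\end{equation}
These operators are equivariant: $\hat w\,y_\xi(\lambda)\hat w^{-1}=y_{w\xi}(w\lambda)$.

\begin{proposition}\label{dunkl}
The operators $y_i$ commute, and
\begin{equation}\label{Hl}
H(\lambda):=U(\lambda|\nu^*)-\frac12\sum_iy_i^2
=-\frac{\hbar^2}2\sum_i\p_{q_i}^2+U(q|\nu)+\hbar\sum_{\alpha>0}d_\alpha^{-1}\Phi_\alpha's_\alpha.
\end{equation}
Moreover,
\begin{equation}\label{opHJ}
\p_{\lambda_j}y_i=\p_{\lambda_i}y_j,\qquad 2\pi\imath h\,\p_\tau y_i=-\p_{\lambda_i}H(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
In $[y_\xi,y_{\xi'}]$ the terms with one reflection cancel, because $\Phi_\alpha s_\alpha$ commutes with derivatives
orthogonal to $\alpha$. The terms with two reflections cancel by (\ref{aybe}).
In $\sum y_i^2$ the products of two different reflections cancel by (\ref{aybe}), and the squares are given by
Proposition \ref{ident}(a). The remaining terms are
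$\p_\alpha\Phi_\alpha s_\alpha+\Phi_\alpha s_\alpha\p_\alpha=(\alpha,\alpha)\Phi'_\alpha s_\alpha$. This gives (\ref{Hl}).
The first identity in (\ref{opHJ}) holds because $\Phi_\alpha$ depends on $\lambda$ only through $\lambda_\alpha$.
The second is (\ref{heat}).
\end{proof}

The operator $H(0)$ commutes with $\hat W$, and on invariant functions it equals $H_N$.

\subsection{Expansion at the cusp}
From here to the end of Section \ref{formal} the arguments are algebraic. We assume only that $\hbar>0$, $g>0$ and
$\nu_0+\nu_1>0$; the individual $\nu_a$ may be complex. Put
\[
\kappa_\alpha=g\ \ (d=1),\qquad\kappa_\alpha=\nu_0+\nu_1=\nu_0^*+\nu_1^*\ \ (d=2),\qquad
\rho=\frac12\sum_{\alpha>0}\kappa_\alpha\alpha.
\]
Introduce the variables
\[
z_0=\e\Big(\frac{\tau/2-\lambda_1}{N}\Big),\quad z_i=\e\Big(\frac{\lambda_i-\lambda_{i+1}}{N}\Big)\ \ (0<i<n),\quad
z_n=\e\Big(\frac{\lambda_n}{N}\Big),\qquad\nome=z_0\cdots z_n=\e\Big(\frac{\tau}{2N}\Big).
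\]
When two models are compared, $N$ in these definitions is replaced by a common multiple.
For $\alpha>0$ and $l\ne0$, the exponential in (\ref{Four}) is a nonconstant monomial in $z=(z_0,\dots,z_n)$.
It is divisible by $z_0$ exactly when $m\neq0$. So
\[
Y_\xi=\delta^{-1}y_\xi\,\delta
\]
is a power series in $z$, and each of its nonconstant coefficients preserves $\mP$. The constant term is
\begin{equation}\label{Y0}
Y_\xi^0=\hbar\p_\xi+\sum_{\alpha>0}(\alpha,\xi)(t_\alpha-F_\alpha),\qquad
t_\alpha=\pi\imath\kappa_\alpha-2\pi\imath\sum_{r\ge0}\hat c_\alpha(r,0)\,\e(rq_\alpha).
\end{equation}
Here $F_\alpha$ is the part of (\ref{Four}) with $l=0$, and $t_\alpha$ is the function $\pi g\cot\pi q_\alpha$ or
$\pi\nu_0\cot\pi q_\alpha-\pi\nu_1\tan\pi q_\alpha$.

Say that $k'$ is lower than $k$ if $|k'|<|k|$, or if $|k'|=|k|$ and $(k',\rho)<(k,\rho)$.
The next lemma is the analogue of the triangularity of Cherednik operators \cite{Op,Ug}.

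\begin{lemma}\label{tri}
The operator $Y_\xi^0$ preserves $\mP$, and $Y_\xi^0|k\rangle=2\pi\imath(a_k,\xi)|k\rangle+{}$lower terms, where
\begin{equation}\label{ak}
a_k=hk+\frac12\sum_{\alpha>0}\kappa_\alpha\sgn(k_\alpha)\,\alpha,\qquad\sgn0=1.
\end{equation}
The vectors $a_k$ are pairwise distinct.
\end{lemma}

\begin{proof}
By (\ref{Four}) and (\ref{Y0}),
\[
(t_\alpha-F_\alpha)|k\rangle=\pi\imath\kappa_\alpha|k\rangle
+2\pi\imath\Big(\sum_{Nr\ge-dk_\alpha}-\sum_{r\ge0}\Big)\hat c_\alpha(r,0)\,|k+Nr\alpha\rangle.
\]
This is a finite sum over points of the segment joining $k$ to $s_\alpha k$. In the sum, the end $k$ occurs exactly when
$k_\alpha<0$, and a different end $s_\alpha k$ can occur only when $k_\alpha>0$. This proves triangularity and (\ref{ak}).
Since $\sgn$ is monotone, $(a_k-a_{k'},k-k')\ge h|k-k'|^2$.
\end{proof}

From now on $H(\lambda)$ is also conjugated by $\delta$ whenever it acts on $\mP$. The terms with $m=0$ do not contribute
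to $\Phi'_\alpha$. Hence $H(\lambda)=H^0+O(z_0)$, where $H^0$ does not depend on $\lambda$. The coefficient of each power of $z_0$ is a
polynomial in $z_1,\dots,z_n$ and preserves $\mP$. By Lemma \ref{tri} the commuting operators $Y^0_i$ have simple joint spectrum.
So $H^0$ is diagonalizable on $\mP$, with eigenvalues
\begin{equation}\label{Ek}
\mathcal E_k=2\pi^2|a_k|^2+U(\lambda|\nu^*)\big|_{z=0}.
\end{equation}

\section{Eigenvalues and the Hamilton-Jacobi equation}\label{sec4}

In this Section we prove that the eigenvalues of the Dunkl operators do not detect the spins.
Call two models of the same type and with the same $n$ \emph{similar} if they have equal values of
\[
h,\quad g,\quad\nu_0^*,\quad\nu_1^*,\quad(\nu_2^*)^2,\quad(\nu_3^*)^2.
\]
Similar models have the same vectors $a_k$, the same numbers $c_\alpha^*$ and the same function $U(\lambda|\nu^*)$.

\subsection{Formal eigenvectors}
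\begin{lemma}\label{pert}
Let $M$ be a vector space and let $B_1,\dots,B_n\in{\rm End}(M)[[z]]$ commute. Let $B$ be a linear combination of them.
Suppose that $M=\mC\psi^0\oplus M'$, and that for some $b\in\mC$ the operator $B|_{z=0}-b$ kills $\psi^0$ and maps $M'$ bijectively onto itself.
Then $B$ has an eigenvector $\psi\in M[[z]]$ with constant term $\psi^0$, unique up to a scalar factor.
It is a joint eigenvector of the $B_i$. There is also a joint left eigenvector $\psi^*$ with $\psi^*(\psi)=1$.
\end{lemma}

\begin{proof}
The off-diagonal blocks of $B$ can be removed degree by degree by conjugation, since each step only requires inverting
$B|_{z=0}-b$ on $M'$. In the resulting frame, consider the lowest off-diagonal term of an eigenvector, or of an operator
commuting with $B$. The same invertibility shows that this term is zero.
\end{proof}

Choose $\xi$ so that all the numbers $(a_k,\xi)$ are distinct, and apply the lemma to $B=Y_\xi$ on $\mP$.
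For each $k$ we get $\psi_k\in\mP[[z]]$ and $\mu_k\in\mC[[z]]^n$ such that
\[
Y_i\psi_k=\mu_{k,i}\psi_k,\qquad\mu_k|_{z=0}=2\pi\imath a_k.
\]
Each coefficient of $\mu_k$ is computed in a finite-dimensional subspace of $\mP$. It is a polynomial in the couplings divided by a
product of differences $(a_k-a_{k'},\xi)$. So it is continuous in the couplings.

\begin{theorem}\label{univ}
Similar models have the same series $\mu_k$ for every $k\in\mZ^n$.
\end{theorem}

The Hamilton-Jacobi equation alone does not determine $\mu_k$, because it can be resonant at $a_k$.
We therefore enlarge $\mP$ to a module in which $a_k$ can be moved in a generic direction.

\subsection{Proof of Theorem \ref{univ}}
By continuity we may assume that $h$, $g$ and $\nu_0+\nu_1$ are linearly independent over $\mQ$.

\paragraph{A larger module.}
Let $Q_+$ be the semigroup generated by $0$ and the positive roots. For $w\in W$ let $\mM_w$ be the space of formal series
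$\sum b_k|k\rangle$ supported in a finite union of translates of $wQ_+$. Put $\mM=\bigoplus_w\mM_w$.
Let $\hat s_\alpha$ map $\mM_w$ to $\mM_{s_\alpha w}$, and let rational functions act on $\mM_w$ through their expansions along $wQ_+$.
Then the coefficients of $Y_\xi$ act on $\mM$, and $\mP$ is a submodule, embedded diagonally.

Fix $\chi\in\mC^n$ whose coordinates are linearly independent over $\mQ$. Let $J_\xi$ act on $\mM_w$ as the scalar $(w\chi,\xi)$,
and let $\varepsilon$ be one more formal variable. The operators $\hbar\p_\xi+\varepsilon J_\xi$ have the same commutation relations with
each other, with functions and with $\hat W$ as the $\hbar\p_\xi$. Hence Proposition \ref{dunkl} holds for
\[
\tilde Y_\xi=Y_\xi+\varepsilon J_\xi,\qquad\tilde H=U(\lambda|\nu^*)-\frac12\sum_i\tilde Y_i^2.
\]

\paragraph{Triangularity.}
Write $(w,k)$ for the vector $|k\rangle\in\mM_w$, and let $\alpha>0$. If $w^{-1}\alpha>0$, the expansions of $t_\alpha$ and $F_\alpha$
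with values in $\mM_w$ are those in (\ref{Y0}) and (\ref{Four}). Otherwise $\sum_{r\ge0}$ and $\sum_{m\ge0}$ are replaced by
$-\sum_{r<0}$ and $-\sum_{m<0}$. So the constant term of $t_\alpha$ on $\mM_w$ is $-\pi\imath\kappa_\alpha\sgn(w^{-1}\alpha)$,
and its other terms increase $w^{-1}k$ by nonzero elements of $Q_+$.

The operator $F_\alpha$ sends $(w,k)$ to vectors $(s_\alpha w,s_\alpha k+m\alpha)$. This increases $w^{-1}k$ by
$-m\,w^{-1}\alpha\in Q_+$. The value $m=0$ occurs only if $w^{-1}\alpha<0$, and then $s_\alpha w$ is shorter than $w$.
Thus $\tilde Y_\xi|_{z=0}$ is triangular, with diagonal entries
\begin{equation}\label{diag}
\big(2\pi\imath(hk-w\rho)+\varepsilon w\chi,\ \xi\big).
\end{equation}
The vectors $hk-w\rho$ are pairwise distinct. Indeed, by linear independence $hk-w\rho=hk'-w'\rho$ implies that $k=k'$
and that $w^{-1}w'$ fixes $\sum_{\alpha>0}\alpha$.

Fix $k$. We have $a_k=hk-w_k\rho$, where $w_k$ is the element such that $w_k^{-1}\alpha<0$ for exactly those $\alpha>0$ that
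satisfy $k_\alpha\ge0$. For generic $\xi$ the value $2\pi\imath(a_k,\xi)$ occurs once on the diagonal of $Y^0_\xi$.
Consider the series with $w^{-1}k$ restricted to a fixed finite union of translates of $Q_+$. They form a $Y^0_\xi$-invariant subspace,
which is an inverse limit of finite-dimensional triangular modules, and $\mM$ is the union of these subspaces.
So Lemma \ref{pert} applies, with $\varepsilon$ included among the variables.

We obtain a joint eigenvalue $\mu\in\mC[[z,\varepsilon]]^n$ of the $\tilde Y_i$. By (\ref{diag}) and by the uniqueness in Lemma \ref{pert},
\begin{equation}\label{init}
\mu|_{z=0}=\mu^0:=2\pi\imath a_k+\varepsilon w_k\chi,\qquad\mu|_{\varepsilon=0}=\mu_k.
\end{equation}

\paragraph{The equation.}
For $\p=\p_\tau$ or $\p=\p_{\lambda_j}$ we have $\p\mu_i=\psi^*((\p\tilde Y_i)\psi)$. The same formula holds for the eigenvalue
$U(\lambda|\nu^*)-(\mu,\mu)/2$ of $\tilde H$. Therefore (\ref{opHJ}) gives
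\begin{equation}\label{HJ}
\p_{\lambda_j}\mu_i=\p_{\lambda_i}\mu_j,\qquad
2\pi\imath h\,\p_\tau\mu_i=\p_{\lambda_i}\Big(\frac12(\mu,\mu)-U(\lambda|\nu^*)\Big).
\end{equation}
This is the Hamilton-Jacobi equation of the classical model with coordinates $\lambda$ and time $\tau$, written for the gradient of the action.
Similar models give the same system (\ref{HJ}) and the same initial value $\mu^0$.

\paragraph{Uniqueness.}
Suppose that two solutions with the initial value $\mu^0$ differ. Take a term of lowest degree in $z$ in their difference.
It has the form $u\,\e((\beta,\lambda)+b\tau)$, where $u\in\mC[[\varepsilon]]^n$ is nonzero, $\beta\in\mQ^n$, $b\in\mQ$ and $(\beta,b)\ne(0,0)$.
By (\ref{HJ}),
\[
\beta_ju_i=\beta_iu_j,\qquad2\pi\imath hb\,u=(\mu^0,u)\beta.
\]
If $\beta=0$, the second equation gives $u=0$. If $\beta\neq0$, then $u$ is proportional to $\beta$, and so
$2\pi\imath hb=(\mu^0,\beta)$. This is impossible, since $(\mu^0,\beta)$ contains the nonzero term $\varepsilon(w_k\chi,\beta)$.
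Hence $\mu$ is the same for similar models. Setting $\varepsilon=0$ in it proves the theorem. \qed

\section{Proof of the isospectrality}\label{sec5}

\subsection{Perturbation series}\label{formal}
Let $H=H^0+\sum_{j\ge1}\nome^jV_j$ be a series of operators, where $H^0$ is diagonalizable with finite multiplicities.
For $E\in\mC$ define the formal spectral projector
\[
\Pi_E=\Res_{\zeta=E}\,(\zeta-H)^{-1},
\]
where the resolvent is first expanded in $\nome$. Every coefficient of $\Pi_E$ is a finite sum of products containing an
eigenprojector of $H^0$, so it has finite rank. Call two such series \emph{formally isospectral} if they have the same traces
$\tr\Pi_EH^s$ for all $E\in\mC$ and $s\geq0$. This property is preserved when the same scalar series is added to both.

\begin{proposition}\label{fiso}
The Hamiltonians of similar models are formally isospectral on $\mP^W$.
\end{proposition}

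\begin{proof}
Form the projector $\Pi_E(\lambda)$ of $H(\lambda)$ on $\mP$. Expanding in $\nome$ at fixed $\lambda$ is the same as expanding in $z_0$ at fixed
$z_1,\dots,z_n$. Let $f$ be a polynomial in $n$ variables. By (\ref{Four}), $\tr\Pi_E(\lambda)f(Y)$ is a series in $z_0$ whose
coefficients are rational in $z_1,\dots,z_n$ and regular at the origin. It is therefore determined by its expansion in $\mC[[z]]$.

Over $\mC[[z]]$, the map $\psi_k|_{z=0}\mapsto\psi_k$ is invertible and diagonalizes all the $Y_i$. The projector $\Pi_E(\lambda)$
fixes $\psi_k$ if $\mathcal E_k=E$ and kills it otherwise. Hence
\begin{equation}\label{trace}
\tr\Pi_E(\lambda)f(Y)=\sum_{k:\ \mathcal E_k=E}f(\mu_k).
\end{equation}
By Theorem \ref{univ} and (\ref{Ek}), this trace is the same for similar models. By linearity the conclusion persists when the
coefficients of $f$ are series in $\nome$ with coefficients meromorphic in $\lambda$.

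It remains to extract the invariant part at $\lambda=0$. By (\ref{pole}), the operator $\Gamma(\lambda)=-\sum_i\lambda_iY_i$ is holomorphic
at $\lambda=0$, and
\[
\Gamma(0)=\sum_{\alpha>0}c_\alpha^*\hat s_\alpha .
\]
This is a central element of the group algebra, the same for similar models. Suppose first that $\nu_0^*>0$. Then $\Gamma(0)$ has the
eigenvalue $\sum c_\alpha^*$ on the trivial representation and a smaller eigenvalue on every other irreducible one.
So some polynomial $\varpi(\Gamma(0))$ is the projector onto $\mP^W$. Apply the previous paragraph to
$f(Y)=H(\lambda)^s\varpi(\Gamma(\lambda))$ and set $\lambda=0$. This gives the equality of the traces $\tr\Pi_EH_N^s$ over $\mP^W$.

Finally, fix $g$ and $\nu_0^*+\nu_1^*$. The differences $\mathcal E_k-\mathcal E_{k'}$ are then fixed, so the coefficients of the traces
with $E=\mathcal E_k$ are polynomials in $\nu_0^*$. This removes the restriction $\nu_0^*>0$.
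\end{proof}

\begin{corollary}\label{fpair}
The operators (\ref{pair}) are formally isospectral.
\end{corollary}

\begin{proof}
In type A, and in type BC with odd $N$, the model $H_N(\hbar,g,\nu)$ is similar to $H_1(h,g,\nu)$. The claim follows from (\ref{N1}).

For even $N$ in type BC the model is similar to $H_1(h,g,\bar\nu)$. So the first operator in (\ref{pair}) is formally isospectral to $S(h,g,\bar\nu)$.
Label the spinless operators by the vector $\ell$ of their boundary couplings minus $\frac h2(1,1,1,1)$. Two reflections of $\ell$
preserve the formal spectrum.

The first is $\ell_2\mapsto-\ell_2$, which changes neither (\ref{S}) nor $\delta$. The second is the reflection in $(1,-1,1,-1)$.
It changes the sign of the dual constant with index $2$ and fixes the other three, so Proposition \ref{fiso} and (\ref{N1}) apply.
Both reflections preserve $\ell_0+\ell_1$. Conjugating the second by the first gives the reflection in $(1,-1,-1,-1)$, which is the map
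$\ell\mapsto\bar\ell$. It sends $\bar\nu-\frac h2(1,1,1,1)$ to $\nu-h(1,0,0,0)=\nu'-\frac h2(1,1,1,1)$.
\end{proof}

\subsection{From series to operators}
We now prove Theorem \ref{main}. Let $H=H^0+V(\nome)$ be either of the operators (\ref{pair}), with $V(0)=0$, acting on its Hilbert space.
This splitting was used for the spinless model in \cite{KT}.

\paragraph{The unperturbed operator.}
By the $l=0$ terms of (\ref{ML}), the spin part of $H^0$ is a real linear combination of the matrices
\[
\frac{T_{j\alpha}P_\alpha}{\sin^2\big(\pi(dq_\alpha+j)/Nd\big)},\qquad j\in\mZ.
\]
These are Hermitian, because $T_{j\alpha}P_\alpha$ is a unitary involution. The rest of the potential is real up to an additive constant.
The two operators $H^0$ have the same eigenvalues, so after subtracting a common constant we may assume that both potentials are Hermitian.

For large $g,\nu_0,\nu_1$, integration by parts shows that $H^0$ is symmetric on $\delta\mP^W$. The operator $\delta^{-1}H^0\delta$
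preserves $\mP^W$ and depends polynomially on the couplings. So the identity expressing symmetry continues analytically to all couplings
allowed in Section \ref{bc}.

The subspaces $\mP_r=\mP^W\cap{\rm span}\{|k\rangle:|k|\le r\}$, $r=0,1,\dots$, are invariant under $\delta^{-1}H^0\delta$.
Choose an orthonormal eigenbasis of $H^0$ compatible with the filtration $\delta\mP_r$. Let $E_i$ be the eigenvalues, and let $r_i$ be the level
at which the $i$-th vector appears. By (\ref{Ek}), $E_i\sim2\pi^2h^2r_i^2$, and there are $O(r^n)$ vectors of level at most $r$.
Thus $H^0$ is essentially self-adjoint, and $e^{-tH^0}$ is of trace class for $t>0$.

\paragraph{The perturbation.}
By (\ref{Four}) and the Fourier series of $\wp$, the perturbation $V(\nome)=\sum\nome^jV_j$ is a bounded matrix function of $q\in\mR^n$.
It is holomorphic in $\nome$ for $|\nome|<1$. Hence $H$ has compact resolvent.
Each $V_j$ and its adjoint are trigonometric polynomials, so they raise the level by a bounded amount. Therefore the matrix element
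$(V_j)_{ii'}$ vanishes unless $|r_i-r_{i'}|$ is at most a constant depending on $j$.

\paragraph{Heat traces.}
By H\"older's inequality for Schatten norms, the $s$-th term of the Dyson series for $e^{-tH}$ has trace norm at most
$(t\|V\|)^s\tr e^{-tH^0}/s!$. So $\tr e^{-tH}$ is holomorphic for $|\nome|<1$. Its coefficient at $\nome^j$ is $D_j(f)$ with $f(E)=e^{-tE}$, where
\begin{equation}\label{Dj}
D_j(f)=\sum_{s\le j}\ \sum_{\substack{j_1+\dots+j_s=j\\ j_1,\dots,j_s\ge1}}\ \sum_{i_0,\dots,i_s:\ i_s=i_0}
(V_{j_1})_{i_0i_1}\cdots(V_{j_s})_{i_{s-1}i_s}\,f[E_{i_0},\dots,E_{i_s}]
\end{equation}
and $f[\dots]$ is the divided difference. For fixed $j$, the levels occurring in a nonzero term differ by a bounded amount.

Let $f$ be smooth and vanish for large $E$. Then the sum (\ref{Dj}) is finite. A divided difference is the sum of the residues of
$f(\zeta)/\prod_m(\zeta-E_{i_m})$, with $f$ replaced by its Taylor series at each pole. Comparing with the expansion of the resolvent, we get
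\[
D_j(f)=\text{the coefficient of $\nome^j$ in}\quad\sum_E\sum_{m\ge0}\frac{f^{(m)}(E)}{m!}\,\tr\Pi_E(H-E)^m.
\]
By Corollary \ref{fpair}, this number is the same for the two operators.

Now take $f(E)=e^{-tE}\theta(E-L)$, where $\theta$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$.
A divided difference of order $s$ is bounded by the supremum of $|f^{(s)}|$ between its extreme nodes. So the terms of (\ref{Dj}) are
$O(\exp(-c\,r_{i_0}^2))$ for some $c>0$, uniformly in $L$. Letting $L\to\infty$, we find that the two heat traces have the same
Taylor coefficients. Hence they coincide for all $t>0$ and all $|\nome|<1$.

\paragraph{Eigenvalues.}
For fixed $t$ the two trace class operators $e^{-tH}$ have equal traces of all powers, and hence equal Fredholm determinants.
So they have the same nonzero eigenvalues with the same algebraic multiplicities \cite[Ch.~3]{Si}.
The corresponding generalized eigenspaces are finite-dimensional and invariant under the semigroup, so they are sums of generalized eigenspaces of $H$.
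Both spectra lie in a horizontal strip, on which $E\mapsto e^{-tE}$ is injective for small $t$. This proves Theorem \ref{main}. \qed

\section{Concluding remarks: consequences and higher integrals}\label{sec6}

\begin{corollary}
Assume the hypotheses of Theorem \ref{main}.

{\rm(a)} Let $\tau\in\imath\mR_{>0}$ and $N=2$. In type BC let $\nu_2\in\imath\mR$ and $\nu_3\in\mR$. Then the operators (\ref{pair})
are self-adjoint and unitarily equivalent.

{\rm(b)} Let $\tau\in\imath\mR_{>0}$. In type BC let $\nu_2,\nu_3\in\mR$. Then the spectrum of $H_N$ is real for every $N$,
whether or not $\mH_N$ is Hermitian.

{\rm(c)} Let $g=\hbar/N$. In type BC let $\nu'=(h,h,h,h)$. Then for every $\tau$ the eigenvalues of $H_N+hC\eta$ are
\[
2\pi^2h^2(m_1^2+\dots+m_n^2),\qquad m_1>\dots>m_n,
\]
where $m_i\in\mZ_{>0}$ in type BC and $m_i\in\mZ+\frac{n-1}2$ in type A.
\end{corollary}

\begin{proof}
(a) We have $f_a^2=\wp-\wp(\omega_a)$ for $a\neq0$. For a rectangular lattice and real $x$, it follows that $f_2(x+\omega_2)$ is imaginary
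and that all the other functions in (\ref{XYZ}) are real. So $H_2$ is self-adjoint. The operator $S$ is self-adjoint because
$\nu_a'(\nu_a'-h)=\nu_a^2-h^2/4$ is real for $a=2,3$. Self-adjoint operators with the same discrete spectrum are unitarily equivalent.
In (b) the operator $S$ is self-adjoint. In (c) it is the free Laplacian with Dirichlet conditions on the walls.
\end{proof}

\paragraph{Higher integrals.}
The equivalence is compatible with the commuting integrals, which we construct by the method of \cite{EFMV,CM}.
In the crossed product of $W$ with the commutative algebra $\mC(\lambda)[p]$, consider the classical rational Dunkl elements
\[
\mathsf D_\xi=(p,\xi)+\sum_{\alpha>0}c_\alpha^*\frac{(\alpha,\xi)}{\lambda_\alpha}\,s_\alpha.
\]
They commute. For a $W$-invariant polynomial $f$, the element $L_f(\lambda,p)=f(\mathsf D)$ contains no nontrivial group elements
\cite[Lemma 2.2]{EFMV}.

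\begin{proposition}
The operators $L_f(\lambda,y)$ are holomorphic at $\lambda=0$. Their values $I_f$ act on $\hat W$-invariant functions as matrix differential
operators with leading terms $f(\hbar\p)$, for homogeneous $f$. They commute with each other and with $H_N$.
For similar models and any polynomial $A$ in the $I_f$, the series $\tr\Pi_EA$ over $\mP^W$ coincide.
\end{proposition}

\begin{proof}
Let $\tilde w$ act on functions of $(q,\lambda)$ by $\hat w$ together with the action of $w$ on $\lambda$. By equivariance,
$p_i\mapsto y_i$, $w\mapsto\tilde w$ is a representation of the crossed product. By (\ref{pole}), $\mathsf D_\xi$ acts as an operator holomorphic
at $\lambda=0$ plus
\[
\sum_{\alpha>0}c_\alpha^*(\alpha,\xi)\,\lambda_\alpha^{-1}(\tilde s_\alpha-\hat s_\alpha).
\]
Both parts preserve holomorphy at $\lambda=0$. Hence $L_f(\lambda,y)=f(\mathsf D)$ is holomorphic there. Commutativity follows from that of the $y_i$,
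and $\hat W$-invariance at $\lambda=0$ follows from equivariance. The function $L_f$ is the same for similar models. So the proof of
Proposition \ref{fiso} applies with $H(\lambda)^s$ replaced by a polynomial in the $L_f(\lambda,Y)$.
\end{proof}

For the higher integrals we have thus proved equality of the joint eigenvalues as formal series. The analytic statement is proved for the
Hamiltonian only, and the argument gives no explicit intertwining operator. We do not know whether the spin Ruijsenaars operators
of \cite{MZ} satisfy the same rule $\hbar\mapsto\hbar/N$. Our proof rests on the heat equation (\ref{heat}), and we have no substitute for
(\ref{opHJ}) in the difference case.

\subsection*{Main notations}
{\small
$n$, $N$ -- the number of particles and the dimension of one spin; $h=\hbar/N$;

$S$, $H_N$ -- the spinless and the spin Hamiltonians (\ref{S}), (\ref{HN});

$\bar\nu$, $\nu^*$, $\nu'$ -- the transformed boundary constants (\ref{dual}), (\ref{nustar});

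$\Phi_\alpha$ -- the $R$- or $K$-matrix (\ref{Phi}) attached to the root $\alpha$;

$y_\xi$, $Y_\xi$ -- the Dunkl operators (\ref{y}) and their conjugates by $\delta$;

$\mP$, $\mM$ -- the span of the vectors $|k\rangle$ and the larger module of Section \ref{sec4};

$a_k$, $\mu_k$ -- the vectors (\ref{ak}) and the joint eigenvalues of the Dunkl operators.}

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\vartheta$ be the odd Jacobi theta function. We use
\[
\phi(z,x)=\frac{\vartheta'(0)\vartheta(z+x)}{\vartheta(z)\vartheta(x)},\qquad E_1=\frac{\vartheta'}{\vartheta},\qquad
E_2=-E_1'=\wp+\eta,\qquad\eta=-\frac{\vartheta'''(0)}{3\vartheta'(0)}.
\]
The function $\phi$ satisfies $\phi(-z,-x)=-\phi(z,x)$, $\phi(z,x+1)=\phi(z,x)$ and $\phi(z,x+\tau)=\e(-z)\phi(z,x)$.
Its residue at $x=0$ is $1$, and $\p_x\phi(z,x)\to-E_2(x)$ as $z\to0$. For $0<{\rm Im}\,z<{\rm Im}\,\tau$,
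\begin{equation}\label{series}
\phi(z,x)=-2\pi\imath\sum_{r\in\mZ}\frac{\e(rz)}{1-\e(x+r\tau)}.
\end{equation}
We also need
\begin{equation}\label{phiphi}
\phi(z,x)\phi(z,-x)=\wp(z)-\wp(x),\qquad\sum_{\omega\in\Lambda/N\Lambda}\wp\Big(\frac{x+\omega}N\Big)=N^2\wp(x).
\end{equation}
The half-periods are $\omega_\epsilon=(\epsilon_1+\epsilon_2\tau)/2$. The indices $a=0,1,2,3$ correspond to
$\epsilon=(0,0),(1,0),(1,1),(0,1)$. The functions in (\ref{XYZ}) are
\begin{equation}\label{fa}
f_0=E_1,\qquad f_a(x)=\e(x\,\p_\tau\omega_a)\,\phi(x,\omega_a)\quad(a=1,2,3).
\end{equation}
The dual constants and the function $v$ are
\begin{equation}\label{dual}
\bar\nu_\epsilon=\frac12\sum_{\epsilon'}(-1)^{\epsilon_1\epsilon_2'+\epsilon_2\epsilon_1'}\nu_{\epsilon'},\qquad
v(z,x|\nu)=\sum_\epsilon\nu_\epsilon\,\e(\epsilon_2z)\,\phi(2z,x+\omega_\epsilon).
\end{equation}
The map $\nu\mapsto\bar\nu$ is the orthogonal reflection in the vector $(1,-1,-1,-1)$. The following identities are known,
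see \cite[Sec.~3.1]{MMZ}:
\begin{equation}\label{vv}
v(z,x|\nu)=v(x,z|\bar\nu),\qquad
v(z,x|\nu)v(z,-x|\nu)=\sum_{a=0}^3\big(\bar\nu_a^2\wp(z+\omega_a)-\nu_a^2\wp(x+\omega_a)\big).
\end{equation}

\end{document}
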